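\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\spr}{\operatorname{spr}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{Exact Stability Thresholds for No-Regret Learning\\ in Strategic Queuing Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gaitonde and Tardos proved that queues competing for servers by no-regret learning remain stable if servers favor older packets and have twice the capacity that a central scheduler needs. The factor two is a worst case over all systems. We determine what each individual system needs. To every vector of arrival and service rates we attach a threshold that decides, except on its boundary, whether the system and all its subsystems are stable under every no-regret behavior. For every vector of service rates, we also compute the largest total load that any $k$ learning queues are guaranteed to carry. This gives an explicit stability condition that improves the best previous one and is exact for identical queues. For identical servers the tight factor is $1+1/\sqrt2$. The exact stability region is not monotone: raising an arrival rate can stabilize the system.

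We need regret bounds only in expectation, and only for queues holding old packets. Queue lengths then have exponential or stretched-exponential tails. The guarantees are met by a restarted version of EXP3 that uses no common clock and no knowledge of the rates or the slack.
\end{abstract}

\section{Introduction}
We ask how much traffic a given set of servers can carry when the queues that feed them are selfish learners. In the model of Gaitonde and Tardos \cite{GT20,GT23}, queues with arrival rates $\lambda_1\ge\dots\ge\lambda_n$ repeatedly choose among servers with success rates $\mu_1\ge\dots\ge\mu_m$. A server attempts only the oldest packet it receives, and unserved packets must be resent.

Apart from degenerate cases, a central scheduler can keep the queues bounded exactly when $\sum_{i\le k}\lambda_i<\sum_{j\le k}\mu_j$ for all $k$. The main theorem of \cite{GT20} says that learners can do so when
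\begin{equation}\label{eq:old}
\sum_{i\le k}\lambda_i<\frac12\sum_{j\le k}\mu_j\qquad\text{for all }k\le n,
\end{equation}
provided they have small regret with high probability on windows tuned to the slack. Fu, Hu and Lin \cite{FHL} improved the factor $2$ to $(2k-1)/k$ at index $k$, which to our knowledge is the best condition known. These constants are tight for one special profile of servers, with a single fast server and many slow ones. They leave open what happens for all other profiles.

\head{Our Results.}
For each set $S$ of queues we define a number $\rho_S$. It is the slowest common speed at which these queues, if permanently backlogged, can work through their arrivals without regret. Our main result, Theorem~\ref{thm:main}, shows that $\min_S\rho_S=1$ is the exact threshold. Above it, every no-regret behavior is stable. Below it, some subsystem has a no-regret behavior under which its queues grow linearly.

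Theorem~\ref{thm:explicit} makes this explicit. It replaces the right side of \eqref{eq:old} by a quantity $F_k(\bm\mu)$, the solution of a one-dimensional problem, which is the best possible bound on the load of $k$ queues \emph{for every} $k$ and $\bm\mu$. For $k\ge2$ it strictly exceeds $\frac{k}{2k-1}\sum_{j\le k}\mu_j$ unless $\mu_2=\dots=\mu_k=\mu_1/k$. For $n$ identical queues the exact threshold is $\lambda=F_n(\bm\mu)/n$. For identical servers, the factor $2$ drops to $1+1/\sqrt2\approx1.71$, and this is tight.

One might hope that inequalities like \eqref{eq:old} describe the whole stability region. Proposition~\ref{prop:nonmono} rules this out, because the region is not closed under decreasing the arrival rates.

Our theorems also answer two questions raised in \cite{GT20}. Regret bounds in expectation suffice, and the learners need neither synchronization nor tuning to the slack (Corollary~\ref{cor:exp3}). With windows of fixed length, bounded moments improve to exponential tails, and almost sure subpolynomial growth improves to $O(\log t)$.

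\head{Our Techniques.}
Earlier proofs use one quadratic potential and count a server as either taken or free. We instead follow the age of the oldest packet in the system. On a large scale, the queues that share this age must all advance at the same speed, and they are unaffected by younger queues. Convex duality supplies a potential tailored to each such group, and a compactness argument combines these potentials. A recursion over scales then gives the tail bound, in place of the moment theorem of Pemantle and Rosenthal \cite{PR}.

The explicit bound uses the ranking of the queues by age. A server taken by the $q$th oldest queue is still available to $q$ queues, and only one server can be taken by each rank.

\head{Further Related Work.}
Patient queues playing a Nash equilibrium need a factor $e/(e-1)$ \cite{GT21}, and cooperative algorithms need no extra capacity \cite{SBP,FLW}. For servers with small buffers, Abel et al.\ \cite{Abel} proved a constant factor. Palma Foster and Tardos \cite{PT} found the tight factor in that model, and the exact threshold for a single queue. Learning without competition is studied in \cite{KSJS,SSM,LK}, the last of which gives a parameter-free policy for a single queue.

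Several of our tools are borrowed. Tracking only the oldest packet of each queue is due to \cite{GT20}. Fluid limits go back to \cite{RS,Dai}, and reading stability off a saturated system to \cite{BF}. Our potentials come from duality for constrained Markov decision processes \cite{Altman}, and are a dynamic analogue of the dual view of smoothness in \cite{NR}. Non-monotone stability regions are known in multiclass networks \cite{DHV}.

\section{Preliminaries}
\head{Notation.}
We write $\lambda(S)=\sum_{i\in S}\lambda_i$, $\spr(\x)=\max_ix_i-\min_ix_i$, and $\one$ for the all-ones vector. Geometric variables take values in $\{1,2,\dots\}$. We assume $\lambda_n>0$ and $\mu_1>0$, and set $\mu_j=0$ for $j>m$. Constants may depend on the system and the learners, but not on time.

\head{Queuing Model.}
The queues start empty. In each step $t=0,1,\dots$:
\begin{enumerate}
\item Queue $i$ receives a packet with timestamp $t$ with probability $\lambda_i$.
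\item Each nonempty queue sends its oldest packet to one server, or holds it. (Holding is allowed in \cite{FHL}, and amounts to using a server of rate zero.)
\item Server $j$ selects the oldest packet sent to it and clears it with probability $\mu_j$. Ties are broken by an ordering of the queues, which may change from step to step; see also Remark~\ref{rem:ties}. All other packets stay in their queues.
\end{enumerate}
Age and tie-breaking together \emph{rank} the nonempty queues, with rank $1$ for the oldest. A \emph{move} consists of the queues' choices and the tie-breaking order.

The \emph{head} $H^i_t$ is the timestamp of the first packet of queue $i$ not cleared before step $t$. It lies in the future if the queue is empty. The \emph{age} of the queue is $T^i_t=(t-H^i_t)^+$, and $M_t=\max_iT^i_t$. The number $Q_t$ of packets waiting at the start of step $t$ is at most $nM_t$. Note that $M_t\le t$, and that ages rise by at most one per step.

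Let $\mathcal G_t$ be the history before step $t$, including the current heads and all past moves. As in \cite{GT20}, moves may not depend on the packets behind the heads. Formally, a \emph{dynamics} is any way of choosing moves such that, given $\mathcal G_t$ and the move at step $t$, the servers succeed independently with their given rates and each cleared head advances by an independent $\mathrm{Geom}(\lambda_i)$ amount. The queues' choices may be correlated.

Put $d^{ij}_t=\mu_j$ if queue $i$ is nonempty and no queue ranked ahead of it sends to $j$, and $d^{ij}_t=0$ otherwise. This is the probability that $i$ would succeed at $j$. Let $u^i_t$ be the probability that $i$ succeeds under its actual choice. The \emph{regret} of $i$ toward $j$ at step $t$ is
\[
r^{ij}_t=d^{ij}_t-u^i_t\in[-1,1].
\]

\head{The Saturated System.}
Fix a nonempty $S\subseteq[n]$. Delete the other queues and treat those in $S$ as never empty. The state is the vector of heads $\x\in\mathbb Z^S$, and a smaller coordinate means an older packet. Adding a multiple of $\one$ to the state changes nothing. A \emph{policy} is any randomized, history-dependent choice of moves in this system.

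A \emph{cycle} is a policy started at $\x=\mathbf 0$ together with a stopping time $\tau\ge1$, with all moments finite, at which the heads are equal again: $\x(\tau)=\xi\one$. Its \emph{speed} is $v=\E\xi/\E\tau$. For any per-step quantity $f$, write $\bar f=\E[\sum_{t<\tau}f_t]/\E\tau$. By Wald's identity,
\begin{equation}\label{eq:wald}
\bar u^i=v\lambda_i\qquad(i\in S).
\end{equation}
Let $\mathcal C_S$ be the closure of the set of pairs $(v,\bar{\mathbf r})$ arising from cycles, where $\bar{\mathbf r}=(\bar r^{ij})$. This set is compact. It is convex, since we may choose between two cycles by a coin toss.

\begin{defn}
For $\epsilon\ge0$, the \textbf{no-regret speed} of $S$ is
\[
\rho_S(\epsilon)=\min\{v:(v,\bar{\mathbf r})\in\mathcal C_S,\ \bar r^{ij}\le\epsilon\text{ for all }i,j\},
\]
where $\min\emptyset=\infty$. We write $\rho_S=\rho_S(0)$.
\end{defn}

The next two facts are proved in the Appendix.

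\begin{lem}[Steering]\label{lem:steer}
From any state $\x$, some policy reaches $\y+\mathbb Z\one$ at a time $\tau$ with $\|\tau\|_p\le K_p\spr(\x-\y)$ for all $p\ge1$. The constants $K_p$ do not depend on $\x$ or $\y$. If $\y=\mathbf0$, the policy need not hold packets.
\end{lem}

\begin{lem}\label{lem:finite}
Suppose a policy started at $\mathbf0$ has $\E\spr(\x(L))=o(L)$. Let $(\bar{\mathbf u},\bar{\mathbf r})$ be a limit point of its expected averages over the first $L$ steps. Then $\bar u^i=v\lambda_i$ for some $v$ with $(v,\bar{\mathbf r})\in\mathcal C_S$.
\end{lem}

\head{An Explicit Threshold.}
For $0\le X\le k$, let
\[
G_k(X)=\int_0^X(k-\lceil s\rceil)\,ds.
\]
This function is concave. It increases strictly from $0$ to $\binom k2$ on $[0,k-1]$ and is constant afterwards. Given $W\ge\mu_1$, put
\[
b_j=(k-W/\mu_j)^+,\qquad B_l=b_1+\dots+b_l,
\]
with $b_j=0$ if $\mu_j=0$. If $B_m\le\binom k2$, let $X_l\in[0,k-1]$ solve $G_k(X_l)=B_l$, with $X_0=0$, and put
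\begin{equation}\label{eq:psi}
\Psi_k(W)=\sum_{j=1}^m\mu_j(X_j-X_{j-1})=\sum_{l=1}^m(\mu_l-\mu_{l+1})X_l.
\end{equation}

\begin{defn}
A number $W\ge\mu_1$ is \textbf{$k$-sustainable} if $B_m\le\binom k2$ and $\Psi_k(W)\le W$. The least such number is $F_k=F_k(\bm\mu)$.
\end{defn}

Informally, $b_j$ is the number of queues that must be blocked at server $j$, on average, if $k$ queues are to be content with total throughput $W$. The quantity $\Psi_k(W)$ is the least throughput that this blocking produces. Both are continuous and nonincreasing in $W$, and they vanish at $W=k\mu_1$. So $F_k$ exists and can be found by bisection. For example, $F_1=\mu_1$, $F_2(1,1)=3/2$ and $F_3(1,1,1)=2$.

\section{No-Regret in Queuing Systems}
Our learning assumption has a tolerance $\epsilon\ge0$ and an exponent $\kappa\in[0,1)$.

\begin{assumption}[Small expected regret for old queues]\label{as:learn}
There are positive integer window lengths $w_i(a)=O(a^\kappa)$ and a function $\zeta(a)\to0$, as $a\to\infty$, such that for all $i,j,s$, with $w=w_i(T^i_s)$,
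\[
\E\Big[\sum_{t=s}^{s+w-1}r^{ij}_t\ \Big|\ \mathcal G_s\Big]\le\big(\epsilon+\zeta(T^i_s)\big)\,w.
\]
\end{assumption}

Nothing is required of young queues, since $\zeta$ may equal $1$ for small ages. Suppose, as in \cite{GT20}, that on each of a sequence of consecutive windows of length $w$, the realized regret is at most $\varphi$ with conditional probability $1-\delta$. Taking $w_i=Nw$ then gives the assumption with $\kappa=0$ and $\epsilon=\varphi/w+\delta+1/N$. Hence the learners of \cite{GT20} meet it for any $\epsilon>0$ once their windows are long enough.

We call a dynamics satisfying Assumption~\ref{as:learn} an \emph{$(\epsilon,\kappa)$-dynamics}. We call it \emph{stable} if there are $C,c>0$ with
\[
\Pr(Q_t>z)\le C\exp(-cz^{1-\kappa})\qquad\text{for all }t,z\ge0.
\]
This bounds every moment of $Q_t$ uniformly in $t$, which is the strong stability of \cite{GT20}. By Borel--Cantelli, it also gives $Q_t=O((\log t)^{1/(1-\kappa)})$ almost surely. We call a dynamics \emph{divergent} if, with positive probability, every queue grows linearly in $t$.

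\subsection*{The Stability Threshold}

\begin{thm}\label{thm:main}
Let $\epsilon\ge0$.
\begin{enumerate}
\item[(a)] If $\rho_S(\epsilon)>1$ for every nonempty $S\subseteq[n]$, then for every $\kappa\in[0,1)$, every $(\epsilon,\kappa)$-dynamics is stable.
\item[(b)] If $\rho_S(\epsilon)<1$ for some $S$, then for every $\kappa\in(0,1)$, the subsystem formed by the queues in $S$ has a divergent $(\epsilon,\kappa)$-dynamics.
\end{enumerate}
\end{thm}

The hypothesis of (a) passes to subsystems. So unless $\min_S\rho_S(\epsilon)=1$, the theorem decides whether the system and all its subsystems are stable under learning. By compactness of $\mathcal C_S$, if $\min_S\rho_S>1$ then (a) applies with some $\epsilon>0$.

The main tool is a potential for each set of queues.

\begin{lem}\label{lem:cert}
If $\rho<\rho_S(\epsilon)$, there are weights $\alpha_{ij}\ge0$, a constant $K$, and a function $h:\mathbb Z^S\to\mathbb R$ such that
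\[
|h(\x)-h(\y)|\le K\|\x-\y\|_\infty,\qquad |h(\x)-\min_ix_i|\le K\spr(\x),
\]
and such that for every state $\x$ and move, with $\x'$ the next state,
\begin{equation}\label{eq:cert}
\E h(\x')-h(\x)+\sum_{i,j}\alpha_{ij}(r^{ij}-\epsilon)\ge\rho.
\end{equation}
\end{lem}

\begin{proof}
The compact convex set $\mathcal C_S$ is disjoint from $\{v\le\rho,\ \bar r^{ij}\le\epsilon\ \forall i,j\}$. Strict separation gives $\beta\ge0$ and $\alpha_{ij}\ge0$ with $\beta(v-\rho)+\sum\alpha_{ij}(\bar r^{ij}-\epsilon)>0$ on $\mathcal C_S$. By compactness we may increase $\beta$ slightly, and then rescale so that $\beta=1$. Give a move $\sigma$ at state $\x$ the cost
\[
c(\x,\sigma)=\frac{\sum_iu^i}{\lambda(S)}+\sum_{i,j}\alpha_{ij}(r^{ij}-\epsilon)-\rho.
\]
By \eqref{eq:wald}, every cycle has nonnegative expected total cost. Costs are bounded, so by Lemma~\ref{lem:steer} steering from $\x$ to $\y+\mathbb Z\one$ costs at most $K_0\spr(\x-\y)$ in expectation, for some constant $K_0$.

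Define $g_0(\x)=K_0\spr(\x)$ and
\[
g_{N+1}(\x)=\min\Big\{g_0(\x),\ \min_\sigma\big(c(\x,\sigma)+\E g_N(\x')\big)\Big\}.
\]
Thus $g_N(\x)$ is the least expected cost of a policy that stops within $N$ steps and then pays $g_0$. It is nonincreasing in $N$ and invariant under adding $\one$.

Steer from $\mathbf0$ to $\x+\mathbb Z\one$, follow this optimal policy, and steer back. The result is a cycle, or else has length zero. Its expected cost is at most $K_0\spr(\x)+g_N(\x)$, so $g_N\ge-K_0\spr$. Therefore $g=\lim g_N$ satisfies $|g|\le K_0\spr$, and dominated convergence gives
\begin{equation}\label{eq:bellman}
g(\x)\le c(\x,\sigma)+\E g(\x')\qquad\text{for all }\x,\sigma.
\end{equation}

Iterate \eqref{eq:bellman} along the policy that steers from $\x$ to $\y+\mathbb Z\one$. The total advance of the heads is integrable, so optional stopping gives $g(\x)\le K_0\spr(\x-\y)+g(\y)$. Now take $h(\x)=\sum_i\lambda_ix_i/\lambda(S)+g(\x)$ and $K=1+2K_0$. The linear part of $h$ has drift $\sum_iu^i/\lambda(S)$, so \eqref{eq:bellman} is exactly \eqref{eq:cert}.
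\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Fix $\rho\in(1,2)$ below every $\rho_S(\epsilon)$, and let $\gamma=(\rho-1)/4$. Take $h_S$ and $\alpha^S$ from Lemma~\ref{lem:cert}, with a common constant $K\ge1+\max_S\sum_{i,j}\alpha^S_{ij}$.

\head{Summary of the Main Ideas.}
We show that for all large $z$ and all $s$, with $L=\lfloor z/2\rfloor$,
\begin{equation}\label{eq:scale}
\Pr\big(M_s\le(1+\gamma)z,\ M_{s+L}>z\big)\le q(z):=Cz^2\exp(-cz^{1-\kappa}).
\end{equation}
In words, the maximum age is unlikely to be large unless it was even larger earlier. We first define a likely event on which every isolated group of old queues obeys \eqref{eq:cert} up to a small error. We then show deterministically that the maximum age falls on this event.

\head{The Good Event.}
Say that $S$ \emph{leads} at time $t$ if every queue in $S$ has age in $[z/4,2z]$ and is strictly older than every queue outside $S$. At such a time the other queues cannot block $S$. The heads $\mathbf H^S_t$ and the regrets of $S$ then behave as in the saturated system.

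Fix $\delta>0$. Let $\mathcal E$ be the event that the following hold for all $s\le t_1\le t_2\le s+L$ and all $i,j,S$.
\begin{enumerate}
\item[(E1)] $H^i_{t_2}-H^i_{t_1}\le(t_2-t_1)/\lambda_n+\delta z$.
\item[(E2)] If $S$ leads throughout $[t_1,t_2]$, then
\[
h_S(\mathbf H^S_{t_2})-h_S(\mathbf H^S_{t_1})+\sum_{t=t_1}^{t_2-1}\sum_{i\in S}\sum_j\alpha^S_{ij}(r^{ij}_t-\epsilon)\ge\rho(t_2-t_1)-\delta z.
\]
\item[(E3)] If $T^i_t\in[z/4,2z]$ throughout $[t_1,t_2]$, then $\sum_{t=t_1}^{t_2-1}(r^{ij}_t-\epsilon)\le\delta z$.
\end{enumerate}

For (E1), apply Lemma~\ref{lem:conc} to the variables $H^i_{t+1}-H^i_t-1/\lambda_n$. For (E2), apply it to
\[
\mathbf 1\{S\text{ leads at }t\}\Big(\rho-h_S(\mathbf H^S_{t+1})+h_S(\mathbf H^S_t)-\sum_{i,j}\alpha^S_{ij}(r^{ij}_t-\epsilon)\Big).
\]
These variables have nonpositive conditional means by \eqref{eq:cert}. They have bounded conditional exponential moments because $h_S$ is Lipschitz and the jumps are geometric. So each instance of (E1) or (E2) fails with probability at most $e^{-cz}$.

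For (E3), fix $i,j,t_1$. Starting at $t_1$, lay the windows of Assumption~\ref{as:learn} end to end. Stop as soon as a window would begin at an age outside $[z/4,2z]$. The $l$th window has a length $w_l\le\bar w=O(z^\kappa)$ that is known when it begins. Its total regret $R_l$ satisfies $|R_l|\le w_l$ and, for large $z$, has conditional mean at most $(\epsilon+\delta/3)w_l$. By Hoeffding's lemma, with $\beta=2\delta/(3\bar w)$,
\[
\exp\Big(\beta\sum_{l\le N}\big(R_l-(\epsilon+2\delta/3)w_l\big)\Big)
\]
is a supermartingale in $N$. So with probability at least $1-e^{-\beta\delta z/3}$, all these partial sums are at most $\delta z/3$. Under the hypothesis of (E3), the windows completed by time $t_2$ cover $[t_1,t_2)$ except for at most $\bar w$ steps. The sum in (E3) is then at most $2\delta L/3+\delta z/3+\bar w\le\delta z$.

A union bound gives $\Pr(\mathcal E^c)\le q(z)$, with constants depending on $\delta$.

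\head{The Maximum Age Falls on the Good Event.}
On $\mathcal E$, for $s\le t_1\le t_2\le s+L$, property (E1) gives
\begin{equation}\label{eq:lip}
-(t_2-t_1)/\lambda_n-\delta z\le T^i_{t_2}-T^i_{t_1}\le t_2-t_1.
\end{equation}
If $S$ leads throughout $[t_1,t_2]$, then $\min_{i\in S}H^i_t=t-M_t$ on that interval. Hence (E2), (E3) and Lemma~\ref{lem:cert} give
\begin{equation}\label{eq:local}
M_{t_2}-M_{t_1}\le-(\rho-1)(t_2-t_1)+K\big(\spr(\mathbf T^S_{t_1})+\spr(\mathbf T^S_{t_2})+\delta z\big).
\end{equation}

\begin{claim}
If $\delta$ is small enough and $z$ is large enough, no trajectory of ages satisfies \eqref{eq:lip}, \eqref{eq:local}, $M_s\le(1+\gamma)z$ and $M_{s+L}>z$.
\end{claim}

Suppose otherwise, and take such trajectories with $\delta\to0$ and $z\to\infty$. Each has $z/2\le M_t\le2z$ on $[s,s+L]$. By \eqref{eq:lip} and Arzel\`a--Ascoli, along a subsequence the functions $\theta\mapsto T^i_{s+\lfloor\theta z\rfloor}/z$ converge uniformly on $[0,1/2]$ to Lipschitz functions $y_i$. Their maximum $Y$ satisfies $Y\ge1/2$, $Y(0)\le1+\gamma$ and $Y(1/2)\ge1$.

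Let $\theta\in(0,1/2)$ be a point at which $Y$ and all the $y_i$ are differentiable, and put $S=\{i:y_i(\theta)=Y(\theta)\}$. For $i\in S$, the nonnegative function $Y-y_i$ vanishes at $\theta$, so $y_i'(\theta)=Y'(\theta)$. Thus the spread of $(y_i)_{i\in S}$ is $0$ at $\theta$ and $o(\eta)$ at $\theta+\eta$.

For small fixed $\eta>0$, throughout $[\theta,\theta+\eta]$ the $y_i$ with $i\in S$ strictly exceed both $1/4$ and all other $y_i$. So, far enough along the subsequence, $S$ leads on the corresponding time interval. Passing to the limit in \eqref{eq:local} yields
\[
Y(\theta+\eta)-Y(\theta)\le-(\rho-1)\eta+o(\eta).
\]
Hence $Y'\le-4\gamma$ almost everywhere, and $Y(1/2)\le1-\gamma$. This contradiction proves the claim, and with it \eqref{eq:scale}.

\head{Summing over Scales.}
If $t\le z$ then $\Pr(M_t>z)=0$. Otherwise \eqref{eq:scale} gives
\[
\Pr(M_t>z)\le\Pr\big(M_{t-L}>(1+\gamma)z\big)+q(z).
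\]
Iterate this inequality. The process ends once the level exceeds the time. For all $t$ and all large $z$ we obtain
\[
\Pr(M_t>z)\le\sum_{l\ge0}q\big((1+\gamma)^lz\big)\le C'\exp(-c'z^{1-\kappa}).
\]
Since $Q_t\le nM_t$, the dynamics is stable.
\end{proof}

For the converse, the queues run slow cycles one after another, and give up if an unlikely fluctuation threatens their regret bound.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Choose cycles $\pi_1,\pi_2,\dots$ whose speeds converge to $v=\rho_S(\epsilon)<1$ and whose average regrets converge to limits at most $\epsilon$. Let $p=\lceil30/\kappa\rceil$. By repeating each cycle sufficiently often, we may assume that the length and advance of $\pi_N$ satisfy $\E\tau_N^p+\E\xi_N^p=O(N)$. Run these cycles in succession, independently, in the saturated system.

\head{Regret on Windows.}
Let $Z_N$ denote $\tau_N$, $\xi_N$, or the sum of one regret $r^{ij}$ over $\pi_N$. The Marcinkiewicz--Zygmund inequality bounds the $p$th absolute moment of a sum of $k$ independent centered variables by $C_pk^{p/2}$ times their largest $p$th absolute moment.

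Consider a sum of $Z_N-\E Z_N$ over at most $2t^\kappa$ consecutive indices $N\le3t$. Its absolute value exceeds $t^{2\kappa/3}$ with probability $O(t^{1-\kappa p/6})=O(t^{-4})$. There are $O(t^2)$ such sums, so almost surely none exceeds this bound once $t$ is large. In particular, each single $Z_N$ with $N\le3t$ is $O(t^{2\kappa/3})$.

A window of $w\le2t^\kappa$ steps starting at $t$ consists of at most $2t^\kappa$ whole cycles and two partial ones. Their indices are at most $3t$ and tend to infinity with $t$. So almost surely, uniformly in $w\le2t^\kappa$,
\[
\sum_{t'=t}^{t+w-1}r^{ij}_{t'}\le\epsilon w+o(t^\kappa),\qquad x_i(t+w)-x_i(t)\le vw+o(t^\kappa).
\]
The second bound implies $\limsup x_i(t)/t\le v$. Fix $v'\in(v,1)$. By Egorov's theorem there are an integer $A\ge1$ and a deterministic $\psi(t)=o(t^\kappa)$ such that, with probability at least $1/2$,
\begin{equation}\label{eq:monitor}
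x_i(t)\le v't+A\quad\text{and}\quad\sum_{t'=t}^{t+w-1}r^{ij}_{t'}\le\epsilon w+\psi(t)\qquad\text{for all }i,j,t\text{ and }w\le2t^\kappa.
\end{equation}

\head{The Dynamics.}
In the real subsystem, let all queues hold for $A$ steps. With positive probability all heads then equal $0$. In that case follow the policy above, with its time $t$ being real time $A+t$. While \eqref{eq:monitor} holds, every queue is nonempty and has age between $(1-v')t$ and $A+t$. The real and saturated processes therefore coincide.

If the initial event fails, or as soon as \eqref{eq:monitor} is violated, switch forever to the \emph{greedy} rule. Under this rule each queue, in order of rank, takes the fastest server not yet taken, or any server if none is left. Greedy moves have $r^{ij}\le0$.

Take $w_i(a)=\lceil a^\kappa\rceil$. A window that starts before the switch at a large age $a$ has $t=\Theta(a)$ and length $w\le2t^\kappa$. Its regret is surely at most $\epsilon w+\psi(t)+1=(\epsilon+o(1))w$. A window that starts after the switch has regret at most $0$. So Assumption~\ref{as:learn} holds.

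With positive probability the switch never occurs. All ages then grow linearly, and so do all queue lengths, by the law of large numbers for the arrivals.
\end{proof}

\begin{remark}\label{rem:hold}
If $|S|\ge2$ and the cycles never hold packets, the divergent dynamics need not hold them either. Replace the first $A$ steps by $A|S|$ steps in which every queue sends to server $1$. With positive probability all heads then equal $A$, so they have age at least $A$, and the proof continues as before.
\end{remark}

\subsection*{The Optimal Bound on Total Load}

\begin{thm}\label{thm:explicit}
Fix any service rates $\bm\mu$.
\begin{enumerate}
\item[(a)] If $|S|=k$, then $\rho_S(\epsilon)\ge(F_k-k\epsilon)/\lambda(S)$. Consequently, every $(\epsilon,\kappa)$-dynamics is stable if
\begin{equation}\label{eq:new}
\sum_{i\le k}\lambda_i+k\epsilon<F_k(\bm\mu)\qquad\text{for all }k\le n.
\end{equation}
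\item[(b)] Suppose all $n$ queues have rate $\lambda$. If $\lambda+\epsilon<F_n/n$, every $(\epsilon,\kappa)$-dynamics is stable. If $\lambda>F_n/n$, then for every $\kappa\in(0,1)$ the system has a divergent $(0,\kappa)$-dynamics, in which no packet is held.
\item[(c)] We have $F_k\ge\max_{l\ge1}\frac{k}{k+l-1}\sum_{j\le l}\mu_j$. For $k\ge2$, the resulting bound $F_k\ge\frac k{2k-1}\sum_{j\le k}\mu_j$ is strict unless $\mu_2=\dots=\mu_k=\mu_1/k$.
\item[(d)] If all $m$ servers have rate $\mu$, then
\[
F_k\ge\mu\big(k+m-\sqrt{k^2+m^2}\big)\ge(2-\sqrt2)\,\mu\min\{k,m\},
\]
and $F_m=\mu\big((2-\sqrt2)m+O(1)\big)$ as $m\to\infty$.
\end{enumerate}
\end{thm}

Part (b) with $n=k$ shows that no larger number can replace $F_k(\bm\mu)$ as a bound on the load of $k$ queues. Parts (a), (b) and (d) show that the tight capacity factor for identical servers is $1/(2-\sqrt2)=1+1/\sqrt2$. We prove (a) and (b) here, and leave the calculations for (c) and (d) to the Appendix.

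\begin{proof}
In a move of the saturated system on $k$ queues, let $\nu_j$ be the rank of the queue selected at server $j$, with $\nu_j=k$ if nobody sends there. Exactly $\nu_j$ queues would be selected at $j$ if they sent there. Hence
\begin{equation}\label{eq:nu}
\sum_ir^{ij}=\mu_j\nu_j-\sum_iu^i.
\end{equation}

\head{The Lower Bound.}
Take a cycle with speed $v$ and all $\bar r^{ij}\le\epsilon'$, where $\epsilon'>\epsilon$, and let $W=v\lambda(S)+k\epsilon'$. By \eqref{eq:wald} and \eqref{eq:nu}, $\mu_j\bar\nu_j\le W$ for every $j$. Thus $W\ge\mu_1$ and $b_j\le k-\bar\nu_j$.

Let $N_l$ be the number of servers among the first $l$ that receive a packet. The queues selected there have distinct ranks, so $\sum_{j\le l}(k-\nu_j)\le G_k(N_l)$. Averaging and using concavity gives $B_l\le G_k(\bar N_l)$. Therefore $B_m\le\binom k2$ and $X_l\le\bar N_l$, and
\[
\Psi_k(W)\le\sum_l(\mu_l-\mu_{l+1})\bar N_l=\sum_i\bar u^i=v\lambda(S)\le W.
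\]
So $W$ is $k$-sustainable, and $v\lambda(S)\ge F_k-k\epsilon'$. Letting $\epsilon'\downarrow\epsilon$ proves the bound in (a). The stability claim follows from Theorem~\ref{thm:main}(a), since $\lambda(S)\le\sum_{i\le k}\lambda_i$.

\head{Monotonicity of $F_k/k$.}
Let $W$ be $k$-sustainable. Passing from $(k,W)$ to $(k+1,\frac{k+1}kW)$ multiplies each $B_l$ by $\frac{k+1}k$. Also
\[
G_{k+1}(X)=G_k(X)+X\ge\tfrac{k+1}kG_k(X)\qquad(0\le X\le k).
\]
So the new $X_l$ exist and are no larger than the old ones, and $\frac{k+1}kW$ is $(k+1)$-sustainable. Thus $F_k/k$ is nonincreasing in $k$. The first half of (b) now follows from (a).

\head{A Rule That Attains $F_k$.}
The second half of (b) is immediate for one queue, so let $k=n\ge2$ and $W=F_k$. We first check that each interval $I_j=[X_{j-1},X_j)$ has length at most $1$. Otherwise
\[
b_j>\int_{X_{j-1}}^{X_{j-1}+1}(k-\lceil s\rceil)\,ds=k-X_{j-1}-1,
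\]
which gives the contradiction $W<\mu_j(X_{j-1}+1)<\mu_jX_j\le\Psi_k(W)\le W$.

In each step, break ties uniformly at random and draw $U$ uniformly from $[0,1)$. Assign the queue of rank $q$ to server $j$ if $q-1+U\in I_j$. No server is assigned twice, and
\[
\E[k-\nu_j]=\int_{I_j}(k-\lceil s\rceil)\,ds=b_j,\qquad\text{so}\qquad\mu_j\E\nu_j\le W.
\]
The success probabilities of the ranks satisfy $p_1\ge\dots\ge p_k=0$, and they sum to $\Psi_k(W)$.

Suppose $\Psi_k(W)<W$. Then $X_1<1$: otherwise $b_1=k-1$, so $W=\mu_1\le\Psi_k(W)$. In particular $W>\mu_1$, so minimality of $W$ forces $B_m=\binom k2$ and $X_m=k-1$. Since $X_1<1$ and no interval is longer than $1$, at least $k$ servers have $b_j>0$. Each of them has $\mu_j>W/k$. The first $k-1$ ranks always occupy such servers, and one is always left free. Send rank $k$ to a free one, with the probability that makes $\sum_qp_q=W$. This changes no $\nu_j$, and it leaves $p_k<W/k<p_{k-1}$.

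In both cases we now have $p_1\ge\dots\ge p_k$ and $\sum_qp_q=W$. Moreover $X_m\ge1$, because either $X_m=k-1$ or $\mu_1X_m\ge\Psi_k(W)=W\ge\mu_1$. So rank $1$ is always assigned. Every unassigned queue sends to the server of rank $1$, where it affects nothing.

\head{The Rule Keeps the Heads Together.}
Run the rule from $\mathbf0$. Let $x_{(1)}\le\dots\le x_{(k)}$ be the heads, let $\hat x$ be their mean, and put $\Phi=\sum_i(x_i-\hat x)^2$. The expected change of $\Phi$ in one step is
\[
\frac2\lambda\sum_q(x_{(q)}-\hat x)p_q+O(1).
\]
The sum is nonpositive by Chebyshev's sum inequality. So $\E\spr(\x(L))=O(\sqrt L)$.

By symmetry and \eqref{eq:nu}, at every step $\E u^i_t=W/k$ and $\E r^{ij}_t=(\mu_j\E\nu_j-W)/k\le0$. Lemma~\ref{lem:finite} gives $\rho_{[n]}\le F_n/(n\lambda)$, through cycles that never hold a packet. Theorem~\ref{thm:main}(b) and Remark~\ref{rem:hold} finish the proof.
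\end{proof}

\begin{remark}\label{rem:ties}
A common tie-breaking order covers fixed priorities. It also covers independent uniform tie-breaking at the servers, which has the same outcome distribution and expected regrets as a uniform order drawn after the choices.

If each server may instead use its own arbitrary order, Theorem~\ref{thm:main} and its proof are unchanged. In \eqref{eq:nu}, let $\nu_j$ count the queues that would be selected at $j$. This count is at least $1$ at an occupied server and equals $k$ at a free one. Summing over $j\le l$ gives
\[
l\big(v\lambda(S)+k\epsilon'\big)\ge k\sum_{j\le l}\mu_j-(k-1)v\lambda(S).
\]
So Theorem~\ref{thm:explicit}(a) still holds in that model with $\max_l\frac k{k+l-1}\sum_{j\le l}\mu_j$ in place of $F_k$.
\end{remark}

\subsection*{More Traffic Can Stabilize the System}
For unequal arrival rates, Theorem~\ref{thm:main} goes beyond \eqref{eq:new} and beyond every other monotone condition.

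\begin{prop}\label{prop:nonmono}
Let $\bm\mu=(1,1/3)$ and $\lambda_2=0.315$. If $\lambda_1=0.84$, there is a divergent $(0,\kappa)$-dynamics for every $\kappa\in(0,1)$. If $\lambda_1=0.95$, there is an $\epsilon>0$ such that every $(\epsilon,\kappa)$-dynamics is stable.
\end{prop}

Intuitively, a busier first queue has less freedom to use the slow server, which is how it blocks the second queue.

\begin{proof}
Every move of the saturated system on both queues satisfies
\[
6d^{22}+2d^{11}-3u^1\ge1.
\]
Indeed, if queue $1$ ranks first and sends to server $2$, then $(d^{22},d^{11},u^1)=(0,1,\frac13)$. If queue $2$ ranks first and sends to server $1$, then $(d^{22},d^{11})=(\frac13,0)$ and $u^1\le\frac13$. In all other cases $(d^{22},d^{11})=(\frac13,1)$ and $u^1\le1$.

The inequality can be written as $6u^2-u^1+6r^{22}+2r^{11}\ge1$. By \eqref{eq:wald}, any point of $\mathcal C_{\{1,2\}}$ with nonpositive regrets has $v(6\lambda_2-\lambda_1)\ge1$. For $\lambda_1=0.95$ this gives $\rho_{\{1,2\}}\ge1/0.94$. Also $\rho_{\{i\}}\ge1/\lambda_i>1$, so Theorem~\ref{thm:main}(a) applies.

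Now let $\lambda_1=0.84$, and break ties in favor of queue $1$. Queue $2$ always sends to server $1$. When queue $1$ ranks first, it sends to server $1$ with probability $7/8$ and to server $2$ otherwise. When it ranks second, it sends to server $2$.

The mean of $(u^1,u^2)$ is $(\frac{11}{12},\frac18)$ when queue $1$ ranks first and $(\frac13,1)$ otherwise. In both cases the first-ranked head has the larger expected advance, so $\E(x_1(L)-x_2(L))^2=O(L)$. By Lemma~\ref{lem:finite}, the limiting averages satisfy $\bar u^1/\bar u^2=\lambda_1/\lambda_2=8/3$. This forces queue $1$ to rank first a fraction $4/5$ of the time. Hence
\[
\bar u^1=\bar d^{11}=0.8,\qquad\bar d^{12}=\tfrac13,\qquad\bar u^2=\bar d^{21}=\bar d^{22}=0.3.
\]
All average regrets are nonpositive, and the speed is $0.8/0.84<1$. Apply Theorem~\ref{thm:main}(b).
\end{proof}

\subsection*{Learning Without Tuning}
Let each queue run EXP3 \cite{ACFS} in epochs of its own, restarting the algorithm in each epoch. An epoch that begins at age $b$ has planned length $\ell=\lceil(b+1)^{1/3}\rceil$, and EXP3 is tuned for horizon $\ell$. The epoch ends early if the age falls below $b/2$. The queue uses only $m$, its own age, and its own feedback.

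\begin{cor}\label{cor:exp3}
Suppose all queues follow this algorithm with independent randomness, and the tie-breaking order is fixed or uniformly random. This is a $(0,1/2)$-dynamics. Hence $\Pr(Q_t>z)\le Ce^{-c\sqrt z}$ for all $t$ whenever $\min_S\rho_S>1$, and in particular whenever $\sum_{i\le k}\lambda_i<F_k(\bm\mu)$ for all $k\le n$.
\end{cor}

The proof is in the Appendix.

\section{Discussion and Open Problems}
Theorem~\ref{thm:main} locates the threshold for every instance, but some questions remain. Its converse produces divergence in a subsystem. We do not know whether adding queues can ever stabilize a system. If it cannot, the same threshold is exact for the full system alone. This is so for identical queues, by Theorem~\ref{thm:explicit}(b). It is also so for two queues, since $\rho_{\{i\}}<1$ means $\lambda_i>\mu_1$.

Our divergent dynamics are correlated and control the tie-breaking. Like the lower bound in \cite{GT20}, they use growing windows. The general construction may also hold packets, although those in Theorem~\ref{thm:explicit} and Proposition~\ref{prop:nonmono} need not. A specific algorithm may therefore be stable on a larger region, and finding that region for EXP3 would be interesting.

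Finally, we have not settled the boundary case $\min_S\rho_S=1$, and the compactness argument gives no explicit constants in the tail bound. We also do not know whether $\rho_S$ can be computed efficiently for unequal arrival rates.

\section{Appendix}
\subsection{Probability Tools}

\begin{lem}\label{lem:conc}
Let $D_1,\dots,D_N$ be adapted to a filtration $(\mathcal F_l)$, with $\E[D_l\mid\mathcal F_{l-1}]\le0$ and $\E[e^{\theta|D_l|}\mid\mathcal F_{l-1}]\le B$ for some $\theta>0$. For every $\delta>0$ there is $c=c(\theta,B,\delta)>0$ such that $\Pr(\sum_lD_l>\delta z)\le e^{-cz}$ for all $z\ge N$.
\end{lem}

\begin{proof}
For $0<\beta\le\theta/2$ we have $e^{\beta D}\le1+\beta D+4\beta^2\theta^{-2}e^{\theta|D|}$. So $\E[e^{\beta D_l}\mid\mathcal F_{l-1}]\le\exp(4B\beta^2/\theta^2)$. Markov's inequality bounds the probability by $\exp(4B\beta^2z/\theta^2-\beta\delta z)$. Take $\beta$ small.
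\end{proof}

\subsection{Proofs for Section 2}

\begin{proof}[Proof of Lemma~\ref{lem:steer}]
If $\spr(\x-\y)=0$ there is nothing to do. Otherwise we proceed in rounds. At the start of a round, shift $\y$ by a multiple of $\one$ so that $0\le y_i-x_i\le\spr(\x-\y)$ for all $i$. While some queue has $x_i<y_i$, let one such queue send to server $1$ and let the others hold. If $\y$ is a multiple of $\one$, all queues may instead send to server $1$, because the oldest is then short of its target.

A round needs at most $|S|\spr(\x-\y)$ successes, each taking $\mathrm{Geom}(\mu_1)$ steps. So its length has $L^p$ norm $O(\spr(\x-\y))$. By memorylessness, given the state at the start of the round, the final overshoots $x_i-y_i$ are independent. Each is either $0$ or distributed as $\mathrm{Geom}(\lambda_i)-1$.

Thus each round finishes the task with probability at least $\prod_i\lambda_i$, and every round after the first has a length with uniformly bounded moments. By Cauchy--Schwarz, the $L^p$ norm of the time spent in round $l\ge2$ is bounded by a geometrically decaying sequence that does not depend on $\x$ or $\y$. Sum over the rounds and use $\spr(\x-\y)\ge1$.
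\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:finite}]
Run the policy for $L$ steps and then steer to $\mathbb Z\one$. By Lemma~\ref{lem:steer} this is a cycle, and the steering takes $o(L)$ steps in expectation. The averages of this cycle therefore differ by $o(1)$ from the averages over the first $L$ steps. Apply \eqref{eq:wald} and pass to the limit.
\end{proof}

\subsection{Proofs for Section 3}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}(c) and (d)]
Let $W=F_k$. The slope of $G_k$ is at most $k-1$, so $b_j\le(k-1)(X_j-X_{j-1})$. For every $l$,
\[
(k-1)W\ge(k-1)\Psi_k(W)\ge\sum_j\mu_jb_j\ge\sum_{j\le l}(k\mu_j-W).
\]
This is the bound in (c).

Suppose equality holds throughout with $l=k\ge2$. The slope of $G_k$ drops after $X=1$, so the middle equality forces $X_m\le1$. Then $\mu_1\le W=\Psi_k(W)\le\mu_1X_m\le\mu_1$, and so $W=\mu_1$. This gives $X_1=1$, and hence $b_j=0$ for all $j\ge2$. The last equality now forces $k\mu_j=\mu_1$ for $2\le j\le k$.

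For (d), $F_k$ is homogeneous in $\bm\mu$, so take $\mu=1$. Then $\Psi_k(W)=X_m$, and a number $W\in[1,k]$ is $k$-sustainable exactly when $m(k-W)\le G_k(W)$. Moreover
\[
kW-W^2/2-W\le G_k(W)\le kW-W^2/2.
\]
The upper estimate gives $F_k\ge k+m-\sqrt{k^2+m^2}$. This expression increases in both $k$ and $m$, so it is at least $(2-\sqrt2)\min\{k,m\}$. For large $k=m$, the lower estimate shows that $(2-\sqrt2)m+1$ is sustainable.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exp3}]
We use \cite[Theorem~3.1]{BCB}. With learning rate $\sqrt{2\ln m/(\ell m)}$, EXP3 has expected regret at most $\sqrt{2\ell m\ln m}$ toward each fixed arm over $\ell$ steps, against any adaptive adversary with losses in $[0,1]$.

Whether queue $i$ would succeed at server $j$ in a given step does not depend on its own draw in that step. So the bound applies to each epoch, conditionally on the history at its start. An epoch that ends early is covered by setting the remaining losses to zero.

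Condition on $\mathcal G_s$, let $a=T^i_s$ be large, and put $w=\lceil\sqrt a\rceil$. Let $\tau$ be the first time from $s$ on at which the age is below $3a/4$, or $s+w$ if that is earlier. The head advances by at most $w/\lambda_i$ in expectation over the window. Markov's inequality gives $\Pr(\tau<s+w)=O(w/a)$, so the steps in $[\tau,s+w)$ contribute $O(w^2/a)=O(1)$ to the expected regret.

During $[s,\tau)$ the age lies in $[3a/4,5a/4]$. Every epoch beginning in this interval has planned length $\Theta(a^{1/3})$, and none ends early before time $\tau$. There are thus $O(a^{1/6})$ such epochs, each with conditional expected regret $O(a^{1/6})$.

The epoch in progress at time $s$ began at age at most $2a$. Its remainder, together with the part of the last epoch beyond $\tau$, has $O(a^{1/3})$ steps. The expected regret on the window is therefore $O(a^{1/3})=o(w)$. Assumption~\ref{as:learn} holds with $\epsilon=0$ and $\kappa=1/2$, and Theorems~\ref{thm:main}(a) and~\ref{thm:explicit}(a) give the tail bound.
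\end{proof}

\end{document}
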